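\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\B{{\mathcal B}}
\def\d{{\rm d}}
\def\curl{{\rm curl}\,}
\def\eps{{\varepsilon}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Full transfer of regularity for the Navier--Stokes equations between $\R^3$ and periodic domains, up to an arbitrarily small force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that the unforced three-dimensional Navier--Stokes equations are globally regular on $\R^3$, or on a periodic domain, or in a single smooth bounded domain. It is shown that then, both on $\R^3$ and on every periodic domain, each $H^1$ initial condition has a global strong solution after the addition of a smooth force that is arbitrarily small in $L^q(0,\infty;H^k)$, for any finite $q$ and $k$. Moreover, the forces that give regular solutions form an open dense set.

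This follows from an unconditional equivalence. A singularity that is stable under small smooth changes of the force occurs on $\R^3$ if and only if one occurs on a periodic domain, and if one occurs with some force then one occurs with no force. Such a singularity would therefore disprove both of the unforced regularity statements of the Clay problem. Nothing is assumed about the rate or the form of the blow-up.
\end{abstract}

\section{Introduction}

This paper asks how far the regularity problem for the Navier--Stokes equations
\begin{equation}\label{NSE}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad\nabla\cdot u=0,
\end{equation}
depends on the domain. Write $\T_\alpha=\R^3/2\alpha\Z^3$, and consider three statements about the case $f=0$.
\begin{itemize}
\item[(R)] Every smooth, compactly supported, divergence-free initial condition on $\R^3$ has a global strong solution.
\item[(P)] Every smooth divergence-free initial condition on $\T_1$ has a global strong solution.
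\item[(D)] There is a smooth bounded domain in which, with no-slip boundary conditions, every smooth, compactly supported, divergence-free initial condition has a global strong solution.
\end{itemize}
Statements (A) and (B) of the Clay problem (Fefferman, 2006) imply (R) and (P) respectively; see Section 4 and Corollary 11.1 in Tao (2013). All three statements are open, and none is known to imply another.

Robinson (2021) proved that if a compactly supported initial condition has a strong solution on $\R^3\times[0,T]$, then it has one on $\T_\alpha\times[0,T]$ for all large $\alpha$. The size of $\alpha$ depends on the solution, so this does not lead from (R) to (P). He singled out such an implication, a `full transfer of regularity', as lying beyond his methods.

The main result here (Theorem \ref{thm:transfer}) is that the full transfer holds, in both directions, at the cost of an arbitrarily small force. Assume any one of (R), (P), and (D), and let $\Omega$ be $\R^3$ or any $\T_\alpha$. Then for every divergence-free $u_0\in H^1(\Omega)$, all finite $k$ and $q$, and every $\eps>0$, there is a force
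$$
f\in C_c^\infty(\Omega\times(0,\infty)),\qquad\|f\|_{L^q(0,\infty;H^k(\Omega))}<\eps,
$$
for which the solution is strong for all time. Furthermore, for $q\ge3$ and $k\ge2$ the forces that lead to blow-up by time $T$ form a closed, nowhere dense subset of $L^q(0,T;H^k)$. The period is fixed and the data are of any size.

Behind this lies an exact equivalence (Theorem \ref{thm:stable}). Call blow-up \emph{stable} if it persists under all sufficiently small changes of the force in $L^q(0,T;H^k)$. Then stable blow-up on $\R^3$ and stable blow-up on $\T_\alpha$, each with or without a force, are four equivalent assertions. If they are true then (R), (P), and (D) are all false.

Section \ref{sec:local} collects local estimates. Section \ref{sec:force} shows that on a fixed domain the force is irrelevant to the existence of stable blow-up, and Section \ref{sec:TtoR} passes from periodic domains to $\R^3$ by taking the period large.

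The principal difficulty, treated in Section \ref{sec:RtoT}, is to pass from $\R^3$ to a periodic domain of fixed size. When the enstrophy of the periodic flow becomes large, the domain is cut open along three planes near which the flow is tame. The contents of the resulting cube are allowed to evolve on $\R^3$, where regularity is available, and the faces are glued back together by a force. This force is of order one, but it is needed only on a set of times of small measure. The danger is that the planes deteriorate, so that infinitely many ever more expensive cuts are needed in a finite time. It is avoided by measuring progress with the energy dissipated. Good planes can be found, with uniform bounds, until an \emph{absolute} amount of energy has been dissipated, and this can happen only finitely many times. At no point is one large solution compared with another, which is why no information on the blow-up rate is required.

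The closest earlier work is that of Tao (2013). He showed that periodic well-posedness for \emph{all} forces in $L^\infty(0,T;H^1)$ implies regularity on $\R^3$, and recorded a partial converse, due to a referee, that uses partial regularity. In those arguments the error made in cutting off a solution is absorbed into a force of uncontrolled size, so the hypothesis has to cover arbitrary forces. Hypotheses of this kind are contradicted by the blow-up with smooth compactly supported force announced by OpenAI (2026); see also Lei \& Ren (2026). That construction is not used below. It does show that `nowhere dense' cannot be improved to `empty'. Conversely, Theorem \ref{thm:stable} shows that a stable example of forced blow-up would also settle the unforced problem on every domain considered here.

Robinson's theorem has been made quantitative by O\.za\'nski (2021) for bounded domains and by He et al.\ (2026) for periodic ones; in both cases the domain is again chosen to suit one given regular solution. In weak, supercritical norms it is known unconditionally that regular forces are dense (Fursikov, 1980; Sohr \& von Wahl, 1987), and Cao et al.\ (2026) deduce from OpenAI's example that singular forces are dense in $L^1(0,\infty;H^s)$ for $s<1/2$. The norms used here are subcritical and may involve any number of spatial derivatives.

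The tools are classical: Leray's (1934) observation that the enstrophy is rarely large, the $\eps$-regularity theory of Caffarelli et al.\ (1982), and the device of cutting off a solution in a region where it is regular (Neustupa \& Penel, 1999; Tao, 2013).

\section{Preliminaries}

Throughout, $\Omega$ is $\R^3$ or $\T_\alpha$, and $Q_\ell$ is the cube $(-\ell,\ell)^3\subset\R^3$. Periodic functions are not required to have zero average. A subscript $\sigma$ indicates divergence-free fields, $H^\infty=\bigcap_mH^m$, $\|\cdot\|$ is the $L^2$ norm, and $\P$ is the Leray projector. For an open set $U$, its open $r$-neighbourhood is written $U^r$.

An integer $k\ge2$ and an exponent $q\in[3,\infty)$ are fixed, and constants may depend on them. Forces are taken to be divergence free, which loses nothing, and are measured in
$$
X_T=L^q(0,T;H^k_\sigma(\Omega)).
$$
The pressure is then $p[u]=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)$. A strong solution on $[0,T]$ is one that lies in $C([0,T];H^1)\cap L^2(0,T;H^2)$. The following facts are standard; see Section 5 of Tao (2013) and Chapters 6, 7, and 9 of Robinson et al.\ (2016).

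\begin{theorem}\label{thm:standard}
Let $u_0\in H^1_\sigma(\Omega)$ and $f\in X_T$.
\begin{itemize}
\item[(i)] There is a unique strong solution on an initial interval, whose length is bounded below in terms of $\Omega$, $T$, $\|u_0\|_{H^1}$, and $\|f\|_{X_T}$. The set of $(u_0,f)$ for which it exists on $[0,T]$ is open, and on this set $u\in C([0,T];H^1)$ depends continuously on $(u_0,f)$.
\item[(ii)] If $u_0\in H^\infty$ and $f\in L^\infty(0,T;H^m)$ for all $m$, then a strong solution on $[0,T]$ lies in $W^{1,\infty}(0,T;H^m)$ for all $m$. If $f=0$ and $t>0$ then $\|u(t)\|_{H^m}$ is bounded in terms of $m$, $t$, and $\sup_{[0,t]}\|u\|_{H^1}$.
\item[(iii)] There is a $c_0>0$ such that the unforced solution is global whenever $\|u_0\|\|\nabla u_0\|<c_0$.
\end{itemize}
\end{theorem}

It is convenient to treat the velocity as given and the force as the unknown. A \emph{path} on $[s,t]$ is a function $u$ that lies in $W^{1,\infty}(s,t;H^m_\sigma(\Omega))$ for every $m$. It solves \eqref{NSE} with the force
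$$
F[u]:=\partial_tu-\Delta u+\P(u\cdot\nabla)u.
$$
Paths that agree at a common endpoint can be concatenated. The energy equality gives, for a path on $[0,T]$,
\begin{equation}\label{energy}
\|u(t)\|^2+2\int_0^t\|\nabla u\|^2\le\left(\|u(0)\|+\|F[u]\|_{L^1(0,T;L^2)}\right)^2.
\end{equation}

\begin{definition}
A pair $(u_0,f)\in H^1_\sigma(\Omega)\times X_T$ \emph{blows up stably} if there is an $\eps>0$ such that for no $h\in X_T$ with $\|h-f\|_{X_T}<\eps$ is there a strong solution on $[0,T]$ with initial condition $u_0$ and force $h$.

A field $u_0\in H^\infty_\sigma(\Omega)$ is \emph{almost regular} if for all $T,\eps>0$ there is a path $u$ on $[0,T]$ with $u(0)=u_0$ and $\|F[u]\|_{X_T}<\eps$.
\end{definition}

Smooth forces are dense in $X_T$. So, by Theorem \ref{thm:standard}, $u_0\in H^\infty_\sigma$ fails to be almost regular exactly when $(u_0,0)$ blows up stably for some $T$. The rescaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$ shows that if all smooth data are almost regular on one $\T_\alpha$, then the same is true on every $\T_\alpha$.

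\section{Local estimates}\label{sec:local}

A \emph{smooth solution} on $V\times[s,t]$, with $V$ open, is a solution $(u,p,f)$ of \eqref{NSE} there with $\nabla\cdot f=0$, $u\in W^{1,\infty}(s,t;H^m(V))$, and $p,f\in L^\infty(s,t;H^m(V))$ for all $m$. In this section $\alpha\ge1$, and no constant depends on $\alpha$.

\subsection{Bounds on $u$ from small dissipation}

Write $P_\rho=B(x_0,\rho)\times(t_0-\rho^2,t_0]$. Proposition 1 of Caffarelli et al.\ (1982), with H\"older's inequality, provides absolute constants $\eps_0\le1$ and $C_0\ge2$ such that if
\begin{equation}\label{CKN}
Y(\rho):=\rho^{-2}\int_{P_\rho}|u|^3+|p|^{3/2}\le\eps_0\qquad\mbox{and}\qquad\rho^4\int_{P_\rho}|f|^3\le\eps_0
\end{equation}
then $|u|\le C_0/\rho$ on $P_{\rho/2}$. The next lemma is a version of their gradient criterion that involves only a finite range of scales. The iteration is the familiar one (cf.\ Lin, 1998; Gustafson et al., 2007); it is included because the dependence of the constants is essential later.

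\begin{lemma}\label{lem:CKN}
There is an absolute constant $\eps_*>0$ with the following property. For each $\Lambda\ge1$ and $R\in(0,1]$ there is an $r=r(\Lambda,R)\in(0,R/2]$ such that any smooth solution on $P_R$ with
$$
\int_{P_R}|u|^3+|p|^{3/2}+|f|^3\le\Lambda\qquad\mbox{and}\qquad\int_{P_\rho}|\nabla u|^2\le\eps_*\rho\quad\mbox{for all }\rho\in[r,R]
$$
satisfies $|u|\le1/r$ on $P_r$.
\end{lemma}

\begin{proof}
Let $\rho_0=\min(R,(\eps_0/\Lambda)^{1/4})$, so that the second condition in \eqref{CKN} holds for all $\rho\le\rho_0$. Take such a $\rho$ with $\rho/2\ge r$. Put $B=B(x_0,\rho/2)$, and let $w$ be $u$ minus its average over $B$. The local energy equality and H\"older's inequality give
$$
\sup_{t_0-\rho^2/4<t\le t_0}\rho^{-1}\int_B|u(t)|^2\le c(1+Y(\rho)).
$$
Since $\|w\|_{L^3(B)}^3\le c\|u\|_{L^2(B)}^{3/2}\|\nabla u\|_{L^2(B)}^{3/2}$, it follows that
$$
Z:=\rho^{-2}\int_{P_{\rho/2}}|w|^3\le c\,\eps_*^{3/4}(1+Y(\rho)).
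$$
On $B$ the field $u-w$ is constant in space, and $p-(-\Delta)^{-1}\partial_i\partial_j(1_Bw_iw_j)$ is harmonic. The mean-value property and the Calder\'on--Zygmund inequality therefore give
$$
Y(\theta\rho)\le c\theta Y(\rho)+c\theta^{-2}Z,\qquad0<\theta\le1/4.
$$
Choosing first $\theta$ and then $\eps_*$ small, both absolute, yields $Y(\theta\rho)\le Y(\rho)/2+\eps_0/4$. Take $J\ge1$ with $2^{-J}\Lambda\rho_0^{-2}\le\eps_0/2$, and set $r=\theta^J\rho_0/C_0$. After $J$ iterations \eqref{CKN} holds with $\rho=\theta^J\rho_0$.
\end{proof}

\subsection{Bounds on derivatives and on the pressure}

The following form of Serrin's (1962) argument gains one derivative over the force. This is exactly the number lost in cutting off a solution.

\begin{lemma}\label{lem:higher}
Let $U\subset\Omega$ be open, and take a smooth solution on $U^r\times[s,t]$, where $t-s\le T$, with $|u|\le K$. Let
$$
N=\|u\|_{L^\infty(s,t;L^2(U^r))}+\|\nabla u\|_{L^2(s,t;L^2(U^r))}+\|f\|_{L^2(s,t;H^k(U^r))}.
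$$
Then
$$
\|u(t)\|_{H^{k+1}(U)}\le C\left(N+\|u(s)\|_{H^{k+1}(U^r)}\right),\qquad C=C(r,K,T).
$$
If $t-s=r^2$ then the last term can be omitted.
\end{lemma}

\begin{proof}
Choose cut-off functions $\psi_0,\ldots,\psi_{k+1}$ with values in $[0,1]$, supported in $U^r$ and equal to $1$ on $U$, such that $\psi_j=1$ near the support of $\psi_{j+1}$. Their derivatives can be bounded in terms of $r$ alone. Let $Z_j=L^\infty(s,t;H^j)\cap L^2(s,t;H^{j+1})$; then $\|\psi_0u\|_{Z_0}\le CN$.

For $0\le j\le k$ put $w=\psi_ju$, $\psi=\psi_{j+1}$, and $\zeta=\psi\,\curl u$. Then
$$
(\partial_t-\Delta)\zeta=\psi\,\curl f-\psi\,\curl\nabla\cdot(w\otimes w)+[\partial_t-\Delta,\psi]\,\curl w.
$$
Since $\|w\otimes w\|_{H^{j+1}}\le CK\|w\|_{H^{j+1}}$, the right-hand side is bounded in $L^2(s,t;H^{j-1})$ by $C(N+\|w\|_{Z_j})$. The energy estimate for the heat equation gives
$$
\|\zeta\|_{Z_j}\le C\left(N+\|w\|_{Z_j}+\|\zeta(s)\|_{H^j}\right).
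$$
As $\curl(\psi u)=\zeta+\nabla\psi\times w$ and $\nabla\cdot(\psi u)=\nabla\psi\cdot w$, the same bound holds for $\|\psi u\|_{Z_{j+1}}$. Induction on $j$ proves the first claim. For the second, use cut-off functions that also depend on time and vanish near time $s$.
\end{proof}

\begin{lemma}\label{lem:pressure}
If $u\in H^\infty_\sigma(\Omega)$ and $U\subset\Omega$ is open then
$$
\|p[u]\|_{H^k(U)}\le C\left(\|u\|_{H^k(U^r)}^2+r^{-3/2}\|u\|^2\right),
$$
where $C$ depends only on $\min(r,1)$.
\end{lemma}

\begin{proof}
Take $\psi$ supported in $U^r$ and equal to $1$ on $U^{r/2}$. The contribution of $\psi^2u\otimes u$ is bounded by the first term, since $H^k$ is an algebra. Away from the origin the kernel $G$ of $(-\Delta)^{-1}\partial_i\partial_j$ satisfies $|\nabla^mG(x)|\le C_m|x|^{-3-m}$; on $\T_\alpha$ this follows by rescaling from $\T_1$. So the norm of $\nabla^mG$ in $L^2(\{|x|\ge r/2\})$ is at most $Cr^{-3/2-m}$, and Young's inequality bounds the contribution of $(1-\psi^2)u\otimes u\in L^1$ by the second term.
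\end{proof}

\subsection{Cutting off a solution}

Let $0<\ell<\ell'$ and $S=Q_{\ell'}\setminus\overline{Q_\ell}$, and take $\chi\in C_c^\infty(Q_{\ell'})$ equal to $1$ near $\overline{Q_\ell}$. There is a linear operator $\B$ that takes each $h\in C_c^\infty(S)$ with $\int h=0$ to a vector field in $C_c^\infty(S)$, such that $\nabla\cdot\B h=h$ and $\|\B h\|_{H^{m+1}}\le C_m\|h\|_{H^m}$ for all $m\ge0$ (Bogovski\u{\i}, 1979; Theorem III.3.3 in Galdi, 2011). If $v$ is smooth and divergence free near $\overline{Q_{\ell'}}$, define
$$
Lv=\chi v-\B(\nabla\chi\cdot v).
$$
Then $Lv\in C^\infty_{c,\sigma}(Q_{\ell'})$, $Lv=v$ on $Q_\ell$, and
\begin{equation}\label{bog}
\|\B(\nabla\chi\cdot v)\|_{H^{m+1}}\le C_m\|v\|_{H^m(S)}.
\end{equation}
If $S$, $\chi$, and $\B$ are dilated by a factor $\lambda\ge1$ then \eqref{bog} holds with constants independent of $\lambda$, because the factor $\lambda$ gained by $\B$ is cancelled by the factor $\lambda^{-1}$ in $\nabla\chi$.

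\begin{lemma}\label{lem:cut}
Let $(v,p,g)$ be a smooth solution near $\overline{Q_{\ell'}}$, and put $\mu=\|v\|_{H^{k+1}(S)}$. Then
\begin{equation}\label{cut}
(\partial_t-\Delta)Lv+\chi(v\cdot\nabla)v+\nabla(\chi p)=\chi g+e,
\end{equation}
where $e$ is supported in $S$. At almost every time
$$
\|e\|_{H^k}+\|F[Lv]\|_{H^k(\R^3)}\le C\left(\mu+\mu^2+\|p\|_{H^k(S)}+\|g\|_{H^k(Q_{\ell'})}\right),
$$
with $C$ uniform under dilations by $\lambda\ge1$.
\end{lemma}

\begin{proof}
Direct calculation gives \eqref{cut} with
$$
e=-2(\nabla\chi\cdot\nabla)v-(\Delta\chi)v+p\nabla\chi+\Delta\B(\nabla\chi\cdot v)-\B(\nabla\chi\cdot\partial_tv).
$$
Use \eqref{bog} with $m=k+1$ for the fourth term. Use it with $m=k-1$ for the fifth, after substituting $\partial_tv=\Delta v-(v\cdot\nabla)v-\nabla p+g$. Finally, $(Lv\cdot\nabla)Lv-\chi(v\cdot\nabla)v$ vanishes outside $S$ and has $H^k$ norm at most $C\mu^2$; applying $\P$ to \eqref{cut} now bounds $F[Lv]$.
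\end{proof}

\section{Removing the force}\label{sec:force}

\begin{lemma}\label{lem:closed}
Let $u_0\in H^\infty_\sigma(\Omega)$. Then $u_0$ is almost regular if either
\begin{itemize}
\item[(i)] it is a limit in $H^{k+2}$ of almost regular data, or
\item[(ii)] it is a limit in $H^1$ of data whose unforced solutions are strong for all time.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_0^n$ be the approximating data. In case (i), the force of the path $u_0+(t/h)(u_0^n-u_0)$ on $[0,h]$ has norm at most
$$
h^{1/q}\left(C+h^{-1}\|u_0^n-u_0\|_{H^k}\right),
$$
with $C$ independent of $n$ and $h$. Take $h$ small and then $n$ large, and continue from $u_0^n$ along a path with small force.

In case (ii), for small $s>0$ the unforced solutions satisfy $u^n(s)\to u(s)$ in $H^1$, and $u^n(s)$ is bounded in every $H^m$. So $u^n(s)\to u(s)$ in $H^{k+2}$. By (i), $u(s)$ is almost regular, and hence so is $u_0$.
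\end{proof}

The idea of the next proof is to turn the force off whenever the enstrophy is large.

\begin{proposition}\label{prop:force}
If every element of $H^\infty_\sigma(\Omega)$ is almost regular, then no pair $(u_0,f)$ blows up stably on $\Omega$.
\end{proposition}

\begin{proof}
By density it is enough to approximate an $f$ that lies in $L^\infty(0,T;H^m)$ for all $m$. Setting the force to zero on a short initial interval reduces matters to $u_0\in H^\infty_\sigma$. Let $\eps\in(0,1)$, $M>0$, and $E=\|u_0\|+\|f\|_{L^1(0,T;L^2)}+1$. Build a path from $u_0$ in steps, ending at time $T$. The $n$th step depends on the current value of $\|\nabla u\|$.
\begin{itemize}
\item[(a)] If $\|\nabla u\|\le M$, solve \eqref{NSE} with force $f$ for the time $\tau=\tau(E,M,f)$ allowed by Theorem \ref{thm:standard}.
\item[(b)] If $\|\nabla u\|>M$, take a path on the remaining time interval whose force has norm at most $2^{-n}\eps/(1+T)$, and follow it until $\|\nabla u\|=M$.
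\end{itemize}
By \eqref{energy}, $\|u\|\le E$ and $\int\|\nabla u\|^2\le E^2$ throughout. A step (b) either reaches $T$ or is followed by a step (a), so there are finitely many steps. The steps (b) occupy a total time of at most $E^2/M^2$, and so
$$
\|F[u]-f\|_{X_T}\le\eps+(E/M)^{2/q}\|f\|_{L^\infty(0,T;H^k)}.
$$
This is less than $2\eps$ when $M$ is large.
\end{proof}

\section{From the periodic case to the whole space}\label{sec:TtoR}

In this direction the period can be chosen freely. The proof starts from a bound on the energy far from the origin, as in Leray (1934) and Robinson (2021).

\begin{proposition}\label{prop:TtoR}
If every element of $H^\infty_\sigma(\T_1)$ is almost regular, then so is every element of $H^\infty_\sigma(\R^3)$.
\end{proposition}

\begin{proof}
Since $C^\infty_{c,\sigma}(\R^3)$ is dense in $H^{k+2}_\sigma(\R^3)$, Lemma \ref{lem:closed} allows the assumption that $u_0\in C^\infty_{c,\sigma}(\R^3)$. Fix $T$, and take $\alpha$ so large that $u_0$ is supported in $Q_{\alpha/16}$. Regard $u_0$ as periodic, and choose a path $v$ on $\T_\alpha\times[0,T]$ with $v(0)=u_0$ whose force $g$ satisfies $\|g\|_{X_T}\le1/\alpha$. Below, $C$ does not depend on $\alpha$.

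The inequalities $\|v\|_{L^3}^2\le C\|v\|\|v\|_{H^1}$ and $\|p\|_{L^{3/2}}\le C\|v\|_{L^3}^2$ hold uniformly in $\alpha\ge1$. With \eqref{energy} they give
$$
\int_0^T\int_{\T_\alpha}|v|^3+|p|^{3/2}+|g|^3\le C.
$$
Let $\varrho\ge0$ be periodic, equal to $0$ on $Q_{\alpha/16}$ and to $1$ on $Q_\alpha\setminus Q_{\alpha/8}$, with $|\nabla^j\varrho|\le C\alpha^{-j}$ for $j\le2$. Then
\begin{align*}
\int\varrho|v(t)|^2&+2\int_0^t\!\int\varrho|\nabla v|^2\\
&=\int_0^t\!\int|v|^2\Delta\varrho+(|v|^2+2p)v\cdot\nabla\varrho+2\varrho\,g\cdot v\le\frac C\alpha.
\end{align*}
Outside $Q_{\alpha/8}$, extend $(v,p,g)$ by zero to negative times; it remains a smooth solution there. Lemma \ref{lem:CKN} with $R=1$ now applies, once $\alpha$ is large, and gives $|v|\le C$ on $(Q_\alpha\setminus Q_{\alpha/7})\times[0,T]$. Lemma \ref{lem:higher} with $r=1$ then gives
$$
\|v(t)\|_{H^{k+1}(Q_\alpha\setminus\overline{Q_{\alpha/6}})}\le C\alpha^{-1/2},\qquad t\in[0,T].
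$$
Let $S=Q_{\alpha/2}\setminus\overline{Q_{\alpha/3}}$. Lemma \ref{lem:pressure} with $r=\alpha/6$ shows that $\|p(t)\|_{H^k(S)}\le C/\alpha$. Cut off $v$ in $S$, using a dilate of one fixed operator $L$. The result $Lv$ is a path on $\R^3$ starting from $u_0$, and $\|F[Lv]\|_{X_T}\le C\alpha^{-1/2}$ by Lemma \ref{lem:cut}.
\end{proof}

\section{From the whole space, or a bounded domain, to the periodic case}\label{sec:RtoT}

The period is now fixed. For $a\in\T_1$ define the `walls'
$$
W(a,r)=\{x\in\T_1:\ {\rm dist}(x_i-a_i,2\Z)<r\ \mbox{ for some }i\},
$$
and set
$$
\delta=\eps_*/20.
$$
Note that $\delta$ is an absolute constant.

\subsection{Finding regular walls}

\begin{lemma}\label{lem:walls}
Given $E>0$ and $R\in(0,1]$, there are $r\in(0,1/10]$ and $K>0$ with the following property. If $u$ is a path on $\T_1\times[t-R^2,t]$ with
$$
\sup\|u\|\le E,\qquad\int_{t-R^2}^t\|F[u]\|_{H^k}^q\le1,\qquad\int_{t-R^2}^t\|\nabla u\|^2\le2\delta,
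$$
then $\|u(t)\|_{H^{k+1}(W(a,5r))}\le K$ for some $a\in\T_1$.
\end{lemma}

\begin{proof}
Let $\nu_i$ be the image of the measure $|\nabla u|^2\,\d x\,\d s$ on $\T_1\times[t-R^2,t]$ under the map $(x,s)\mapsto x_i\in\R/2\Z$. Its mass is at most $2\delta$. By the Vitali covering lemma, the set of $y$ such that $\nu_i((y-\rho,y+\rho))>\eps_*\rho$ for some $\rho\in(0,1]$ has measure at most $20\delta/\eps_*=1$. The circle has length $2$, so $a_i$ can be chosen outside this set.

If $x_0$ lies on one of the three planes $\{x_i=a_i\}$ and $t_0=t$, then $\int_{P_\rho}|\nabla u|^2\le\eps_*\rho$ for all $\rho\le R$. The hypotheses bound $\int_{P_R}|u|^3+|p|^{3/2}+|F[u]|^3$ by some $\Lambda(E)$; here $q\ge3$ is used. Lemma \ref{lem:CKN} gives $|u|\le1/r_1$ on $W(a,r_1)\times(t-r_1^2,t]$, where $r_1=r(\Lambda,R)$. The second part of Lemma \ref{lem:higher} then bounds $u(t)$ in $H^{k+1}(W(a,r_1/2))$. Take $r=r_1/10$.
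\end{proof}

\subsection{Evolving one period cell in another domain}

The next lemma is the only place in this section where a regularity hypothesis is used. It gives no bound on the solution inside the cell, and none will be needed.

\begin{lemma}\label{lem:borrow}
Assume either that every element of $C^\infty_{c,\sigma}(\R^3)$ is almost regular on $\R^3$, or that {\rm(D)} holds. Given $E$, $K$, and $r\in(0,1/10]$, there are $\sigma>0$ and $K'$ with the following property. Suppose that $u_0\in H^\infty_\sigma(\T_1)$ satisfies
$$
\|u_0\|\le E\qquad\mbox{and}\qquad\|u_0\|_{H^{k+1}(W(a,5r))}\le K
$$
for some $a$. Then for every $\eta>0$ there is a path $u$ on an interval $[0,t_1]$, with $u(0)=u_0$, such that
\begin{equation}\label{progress}
t_1+\int_0^{t_1}\|\nabla u\|^2\ge\sigma
\end{equation}
and
\begin{equation}\label{cost}
\|F[u](t)\|_{H^k}\le K'+\gamma(t),\qquad\mbox{where}\quad\|\gamma\|_{L^q(0,t_1)}\le\eta.
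\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof depend on $E$, $K$, $r$, and the bounded domain if there is one, but not on $u_0$ or $\eta$. Translate so that $a=(1,1,1)$, and regard $u_0$ as a periodic function on $\R^3$. Put
$$
O_j=\R^3\setminus\overline{Q_{1-jr}},\qquad S=Q_{1+r}\setminus\overline{Q_{1-r}}.
$$
Cutting off $u_0$ in $Q_{1+2r}\setminus\overline{Q_{1+r}}$ produces $v_0\in C^\infty_{c,\sigma}(Q_{1+2r})$ with
$$
v_0=u_0\mbox{ on }Q_{1+r},\qquad\|v_0\|+\|v_0\|_{H^{k+1}(O_5)}\le C.
$$
From now on $L$ is the cut-off operator for $S$, with $\chi$ chosen so that
$$
\sum_{n\in\Z^3}\chi(x+2n)=1.
$$
A product of three one-dimensional cut-off functions will serve.

The first task is to find a smooth solution $(v,p,g)$ near $\overline{Q_{1+r}}$, on an interval $[0,t_1]$, with $v(0)=v_0$ and $g$ as small as desired in $L^q(0,t_1;H^k)$, such that
\begin{equation}\label{goal}
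\|v(t)\|_{H^{k+1}(S)}+\|p(t)\|_{H^k(S)}\le C,\qquad t_1+\int_0^{t_1}\|\nabla v\|_{L^2(Q_{1-r})}^2\ge\sigma.
\end{equation}

\medskip\noindent\emph{Step 1: using the whole space.} Under the first hypothesis, take a path $v$ on $\R^3\times[0,1]$ from $v_0$ whose force $g$ is as small as desired, and in any case has $\|g\|_{X_1}\le1$. Extend it by $v(t)=v_0$ for $t\in[-1,0]$. For these times the pressure is $p[v_0]$, which is bounded in $H^k(O_4)$ by Lemma \ref{lem:pressure}. The force is $-\Delta v_0+(v_0\cdot\nabla)v_0+\nabla p[v_0]$, which is bounded in $H^1(O_4)\subset L^3(O_4)$. For positive times \eqref{energy} is available. So the first hypothesis of Lemma \ref{lem:CKN} holds, with a uniform $\Lambda$, whenever $x_0\in O_3$, $t_0\in[0,1]$, and $R\le r$.

Choose $R\le r$, uniformly, so that $R\|\nabla v_0\|_{L^2(O_4)}^2\le\eps_*/2$. Negative times then contribute at most $\eps_*\rho/2$ to $\int_{P_\rho}|\nabla v|^2$ when $\rho\le R$. Let $r_1=r(\Lambda,R)$, and let $t_1$ be the largest time in $(0,1]$ such that
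\begin{equation}\label{stop}
\int_0^{t_1}\|\nabla v\|^2\le\eps_*r_1/2.
\end{equation}
Lemma \ref{lem:CKN} gives $|v|\le1/r_1$ on $O_3\times[0,t_1]$. Lemmas \ref{lem:higher} and \ref{lem:pressure} then give
$$
\|v(t)\|_{H^{k+1}(O_2)}+\|p(t)\|_{H^k(O_1)}\le C,\qquad t\in[0,t_1].
$$
In particular $\|\nabla v\|^2\le\|\nabla v\|_{L^2(Q_{1-r})}^2+C$. Either $t_1=1$ or equality holds in \eqref{stop}, so \eqref{goal} follows.

\medskip\noindent\emph{Step 2: using a bounded domain.} Suppose instead that (D) holds for a domain $D$. After a translation and a dilation, $\overline{Q_3}\subset D$. Let $v$ be the unforced strong solution in $D$ starting from $v_0$, with pressure $p$ of zero average, so that $g=0$. Since $v_0$ is in the domain of the Stokes operator $A$,
$$
v\in C([0,1];H^2(D))\cap C^1([0,1];L^2(D)).
$$
By interior regularity $v$ is a smooth solution on every $V$ with $\overline V\subset D$. (For the Stokes operator and strong solutions in $D$ see Sohr, 2001.) Put $\beta(t)=\|\partial_nv(t)\|_{L^2(\partial D)}$.

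Given a smooth $\phi$, let $\psi$ solve $\Delta\psi=\phi-|D|^{-1}\int_D\phi$ with $\partial_n\psi=0$. Testing the equation with $\nabla\psi$ gives
$$
\int_Dp\,\phi=-\int_{\partial D}\partial_nv\cdot\nabla\psi-\int_Dv_iv_j\partial_i\partial_j\psi.
$$
The estimates $\|\nabla\psi\|_{W^{1,3}}\le C\|\phi\|_{L^3}$ and $\|\nabla\psi\|_{C^1}\le C\|\phi\|_{H^2}$, with $\|v\|\le C$, yield
\begin{equation}\label{pD}
\|p\|_{L^{3/2}(D)}\le C(\|v\|_{L^3}^2+\beta),\qquad\|p\|_{H^{-2}(D)}\le C(1+\beta).
\end{equation}
Extend $(v,p)$ to negative times as in Step 1. By \eqref{pD} there is again a uniform $\Lambda$ for $x_0\in O_3\cap Q_2$, as long as $\int_0^{t_0}\beta^2\le1$. Define $R$ and $r_1$ as before, and let $t_1\le1$ be the largest time for which both \eqref{stop} and $\int_0^{t_1}\beta^2\le1$ hold. Lemmas \ref{lem:CKN} and \ref{lem:higher} give
$$
\|v(t)\|_{H^{k+1}(O_2\cap Q_{3/2})}\le C,\qquad t\in[0,t_1].
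$$
Interior estimates for $-\Delta p=\partial_i\partial_j(v_iv_j)$, with \eqref{pD}, then give $\|p\|_{H^k(S)}\le C(1+\beta)$.

It remains to bound $\beta$. The outer part $w=v-Lv$ vanishes on $Q_{1-r}$ and equals $v$ outside $Q_{1+r}$. By \eqref{cut},
$$
\partial_tw+Aw=-\P_D[(w\cdot\nabla)w+h],\qquad h=e+(1-\chi)(v\cdot\nabla)v-(w\cdot\nabla)w.
$$
Here $h$ vanishes outside $S$, so $\|h\|\le C(1+\beta)$; also $\|Aw(0)\|\le C$. Let $y=\|A^{7/8}w\|$. This controls the norm of $w$ in $H^{7/4}(D)$, whence $\beta\le Cy$ and $\|(w\cdot\nabla)w\|\le Cy^2$. Duhamel's formula gives
$$
y(t)\le C_1+C_1\int_0^t(t-s)^{-7/8}(1+y(s)^2)\,\d s,\qquad t\in[0,t_1].
$$
As $y$ is continuous, there is a uniform $\sigma_0\in(0,1)$ such that $y\le2C_1$ up to time $\min(t_1,\sigma_0)$. On this interval $\beta\le C$, so after decreasing $\sigma_0$ the integral of $\beta^2$ over it is strictly less than $1$.

Replace $t_1$ by $\min(t_1,\sigma_0)$. Then either $t_1=\sigma_0$ or equality holds in \eqref{stop}. Moreover $\|p\|_{H^k(S)}\le C$ and $\|\nabla v\|_{L^2(D\setminus Q_{1-r})}\le C$ on $[0,t_1]$, and \eqref{goal} follows once more.

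\medskip\noindent\emph{Step 3: gluing opposite faces.} Write $\Pi\phi=\sum_{n\in\Z^3}\phi(\cdot+2n)$, and define
$$
u(t)=\Pi Lv(t)+z,\qquad z=u_0-\Pi Lv_0.
$$
This is a path on $\T_1$ with $u(0)=u_0$. Since $\Pi(\chi v_0)=u_0\Pi\chi=u_0$,
$$
z=\Pi\B(\nabla\chi\cdot v_0),\qquad\mbox{and so}\qquad\|z\|_{H^{k+2}}\le C
$$
by \eqref{bog}. No translate of $Q_{1+r}$ by a non-zero element of $2\Z^3$ meets $Q_{1-r}$. Hence $u=v$ on $Q_{1-r}$, and \eqref{progress} follows from \eqref{goal}. The first bound in \eqref{goal} also shows that $\|u\|_{H^{k+1}(Q_1\setminus\overline{Q_{1-r}})}\le C$.

Applying $\Pi$ to \eqref{cut} gives
\begin{align*}
(\partial_t-\Delta)u&+(u\cdot\nabla)u+\nabla\Pi(\chi p)\\
&=\Pi(\chi g+e)-\Delta z+\big[(u\cdot\nabla)u-\Pi(\chi(v\cdot\nabla)v)\big].
\end{align*}
The term in square brackets is smooth and vanishes on $Q_{1-r}$. On the rest of the period cell it is bounded in $H^k$, by the bounds just noted. Applying $\P$ and using Lemma \ref{lem:cut} yields $\|F[u]\|_{H^k}\le K'+C\|g\|_{H^k}$. Taking $g$ small enough gives \eqref{cost}.
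\end{proof}

\subsection{Continuing for an arbitrary time}

\begin{proposition}\label{prop:RtoT}
If every element of $C^\infty_{c,\sigma}(\R^3)$ is almost regular on $\R^3$, or if {\rm(D)} holds, then every element of $H^\infty_\sigma(\T_1)$ is almost regular.
\end{proposition}

\begin{proof}
Fix $u_0$, $T\ge1$, and $\eps\in(0,1)$, and put $E=\|u_0\|+T$. Call a path from $u_0$ on $[0,s]$, $0<s\le T$, \emph{admissible} if
$$
J(s):=\int_0^s\|F[u]\|_{H^k}^q<\eps^q.
$$
The unforced solution on a short interval is admissible. By \eqref{energy}, every admissible path satisfies $\|u\|\le E$ and $\int_0^s\|\nabla u\|^2\le E^2$. It is therefore enough to prove the following claim, since its second alternative can occur at most $E^2/\delta$ times.

\medskip
\emph{Each admissible path on $[0,s]$, $s<T$, has an admissible extension to an interval $[0,s']$ with either $s'=T$ or $\int_s^{s'}\|\nabla u\|^2=\delta$.}
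\medskip

Let $d=\eps^q-J(s)>0$, and choose $R\in(0,1]$ with $R^2\le s$ and
$$
\int_{s-R^2}^s\|\nabla u\|^2\le\delta.
$$
Let $r$ and $K$ be given by Lemma \ref{lem:walls} for this $E$ and $R$, and then let $\sigma$ and $K'$ be given by Lemma \ref{lem:borrow}. Consider \emph{any} admissible extension to a time $t\ge s$ with $\int_s^t\|\nabla u\|^2\le\delta$. Since $[t-R^2,t]\subset[s-R^2,t]$, the hypotheses of Lemma \ref{lem:walls} hold. So Lemma \ref{lem:borrow} can be applied to $u(t)$ with these same constants, although the position $a$ of the walls may vary with $t$.

Now choose $M$ and $\eta_1,\eta_2,\ldots$ such that
$$
(2K')^q\,\delta/M^2<d/2\qquad\mbox{and}\qquad\sum_n(2\eta_n)^q<d/2.
$$
Extend the path in steps, the $n$th step being as follows.
\begin{itemize}
\item[(a)] If currently $\|\nabla u\|\le M$, follow the unforced periodic solution for the time $\tau=\tau(E,M)$ allowed by Theorem \ref{thm:standard}.
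\item[(b)] If currently $\|\nabla u\|>M$, follow the path given by Lemma \ref{lem:borrow} with $\eta=\eta_n$, interrupting it if $\|\nabla u\|$ falls to $M$.
\end{itemize}
The whole process ends, in the middle of a step if necessary, as soon as $t=T$ or $\int_s^t\|\nabla u\|^2=\delta$.

During the steps (b), $\|\nabla u\|\ge M$. Their total duration is therefore at most $\delta/M^2$, and \eqref{cost} shows that at every stage
$$
J(t)-J(s)\le(2K')^q\,\delta/M^2+\sum_n(2\eta_n)^q<d.
$$
Thus the path stays admissible, and the next step is always available.

Finally, the process ends after finitely many steps. At most $T/\tau$ steps (a) can be completed. By \eqref{progress}, at most $(T+\delta)/\sigma$ steps (b) can be completed. Every interrupted step (b), unless it is the last step, is followed by a step (a). This proves the claim.
\end{proof}

\section{The transfer of regularity}

\subsection{Stable blow-up does not depend on the domain or the force}

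\begin{theorem}\label{thm:stable}
Fix an integer $k\ge2$, $q\in[3,\infty)$, and $\alpha>0$. The following are equivalent, where in each case $T>0$ may be chosen freely:
\begin{itemize}
\item[(i)] $(u_0,0)$ blows up stably on $\R^3$ for some $u_0\in C^\infty_{c,\sigma}(\R^3)$;
\item[(ii)] $(u_0,0)$ blows up stably on $\T_\alpha$ for some $u_0\in H^\infty_\sigma(\T_\alpha)$;
\item[(iii)] some pair $(u_0,f)$ blows up stably on $\R^3$;
\item[(iv)] some pair $(u_0,f)$ blows up stably on $\T_\alpha$.
\end{itemize}
If they hold, then each of $H^1_\sigma(\R^3)$ and $H^1_\sigma(\T_\alpha)$ contains a non-empty open set of initial data whose unforced solutions blow up in finite time, and {\rm(R)}, {\rm(P)}, and {\rm(D)} are all false.
\end{theorem}

\begin{proof}
Clearly (i) implies (iii) and (ii) implies (iv). If (i) fails then (ii) fails, by Proposition \ref{prop:RtoT} and rescaling. If (ii) fails then (iv) fails, by Proposition \ref{prop:force}, and (iii) fails, by Propositions \ref{prop:TtoR} and \ref{prop:force}. Hence the four statements are equivalent.

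Suppose that they hold. The data in (i) and (ii) are not almost regular. By Lemma \ref{lem:closed}(ii), each has an $H^1$ neighbourhood containing no initial condition with a global unforced strong solution. In particular (R) and (P) are false. Proposition \ref{prop:RtoT} and (ii) show that (D) is false.
\end{proof}

\subsection{Consequences of regularity in any one setting}

\begin{theorem}\label{thm:transfer}
Assume that at least one of {\rm(R)}, {\rm(P)}, and {\rm(D)} is true. Let $\Omega$ be $\R^3$ or any $\T_\alpha$, let $u_0\in H^1_\sigma(\Omega)$, and take any integer $k\ge2$ and any $q\in[3,\infty)$.
\begin{itemize}
\item[(i)] For every $T>0$, the forces for which there is a strong solution on $[0,T]$ form an open dense subset of $L^q(0,T;H^k_\sigma(\Omega))$.
\item[(ii)] For every $\eps>0$ there is a divergence-free $f\in C_c^\infty(\Omega\times(0,\infty))$, with $\|f\|_{L^q(0,\infty;H^k)}<\eps$, for which there is a strong solution on $[0,\infty)$.
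\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:stable} no pair blows up stably on $\Omega$. This is the density in (i), and openness is part of Theorem \ref{thm:standard}.

For (ii), first follow the unforced solution for a short time, so as to reduce to $u_0\in H^\infty_\sigma$; this $u_0$ is almost regular. Put $E=\|u_0\|+1$ and choose $T\ge1$ with $E^2T^{-1/2}<c_0$. Take a path on $[0,T]$ from $u_0$ with $\|F[u]\|_{X_T}<\min(\eps,1/T)$. By \eqref{energy} there is an $s\in(0,T]$ such that
\begin{equation}\label{small}
\|u(s)\|\|\nabla u(s)\|<c_0.
\end{equation}
Approximate $F[u]$ in $X_s$ by a divergence-free $f\in C_c^\infty(\Omega\times(0,s))$. By Theorem \ref{thm:standard}(i), a close enough approximation still has norm less than $\eps$ and still gives a strong solution on $[0,s]$ that satisfies \eqref{small}. By Theorem \ref{thm:standard}(iii) this solution continues for all time with zero force.
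\end{proof}

Since $T$ in this proof does not depend on $\eps$, part (ii) also holds for smaller $k$ and for $1\le q<3$. Theorem \ref{thm:stable} shows in addition that (R) or (P) may be weakened to global regularity for a dense subset of $H^1_\sigma$.

The force can be replaced by finitely many small adjustments of the velocity.

\begin{corollary}\label{cor:kicks}
Under the hypotheses of Theorem \ref{thm:transfer}, let $u_0\in H^\infty_\sigma(\Omega)$ and $\eps>0$. There are times $0<t_1<\cdots<t_N$ and fields $\kappa_j\in C^\infty_{c,\sigma}(\Omega)$, with $\sum_j\|\kappa_j\|_{H^k}<\eps$, such that the unforced evolution from $u_0$, with $\kappa_j$ added to the velocity at time $t_j$, never blows up.
\end{corollary}

\begin{proof}
Take $f$, its solution $u$, and $s$ from the previous proof, with $\|f\|_{L^1(0,s;H^k)}<\eps$. Put $t_j=js/N$ and $\kappa_j=\int_{t_{j-1}}^{t_j}f$, and let $z(t)=\int_{t_{j-1}}^tf$ for $t\in[t_{j-1},t_j)$. Then $u-z$ jumps by $\kappa_j$ at $t_j$. Between these times it is bounded in $H^3$, uniformly in $N$, and $\|F[u-z]\|\le C/N$.

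Let $w$ be the unforced evolution with the same jumps. The function $y=\|w-(u-z)\|_{H^1}^2$ is continuous and $y(0)=0$. The usual $H^1$ estimate for the difference of two solutions gives $y'\le C(y+y^3+N^{-2})$. For large $N$, therefore, $w$ exists on $[0,s]$ and satisfies \eqref{small} after the last jump.
\end{proof}

\section*{Conclusion}

For the question of whether singularities can occur stably, the choice between $\R^3$ and a periodic domain makes no difference, and neither does the presence of a force. Either regularity is generic on all of these domains, or unforced blow-up occurs for an open set of initial data on all of them, and also occurs in every smooth bounded domain. The results here do not decide between the two alternatives.

They also stop short of the exact equivalence of (R) and (P), which remains open. What has been shown is that if one of these statements is true and the other false, then every singularity responsible for the failure can be removed by a force that is arbitrarily small in $L^q(0,T;H^k)$, for any finite $q$ and $k$. The restriction $q<\infty$ is needed in Sections \ref{sec:force} and \ref{sec:RtoT}, where the force is made small by limiting the time for which it acts.

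Lastly, bounded domains appear only as a source of regularity. A transfer in the opposite direction would have to deal with singularities at the boundary, which the gluing used here does not reach.

\section*{References}\parindent0pt\parskip7pt

Bogovski\u{\i}, M.E. (1979) Solution of the first boundary value problem for the equation of continuity of an incompressible medium. \textit{Soviet Math. Dokl.} {\bf 20}, 1094--1098.

Caffarelli, L., Kohn, R., \& Nirenberg, L. (1982) Partial regularity of suitable weak solutions of the Navier--Stokes equations. \textit{Comm. Pure Appl. Math.} {\bf 35}, 771--831.

Cao, S., Chi, Z., \& Nie, P. (2026) Density of forces producing Navier--Stokes blowup. arXiv:2609.10262.

Fefferman, C.L. (2006) Existence and smoothness of the Navier--Stokes equation. pp.~57--67 in \textit{The Millennium Prize Problems}. Clay Mathematics Institute, Cambridge, MA.

Fursikov, A.V. (1980) On some control problems and results concerning the unique solvability of a mixed boundary value problem for the three-dimensional Navier--Stokes and Euler systems. \textit{Dokl. Akad. Nauk SSSR} {\bf 252}, 1066--1070.

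Galdi, G.P. (2011) \textit{An introduction to the mathematical theory of the Navier--Stokes equations: steady-state problems}. Second edition. Springer, New York, NY.

Gustafson, S., Kang, K., \& Tsai, T.-P. (2007) Interior regularity criteria for suitable weak solutions of the Navier--Stokes equations. \textit{Commun. Math. Phys.} {\bf 273}, 161--176.

He, L.-B., Li, B., Xu, L., \& Yao, F. (2026) Quantitative error estimates for periodic large-box approximations of incompressible Navier--Stokes flows on $\R^3$. arXiv:2612.30077.

Lei, Z. \& Ren, X. (2026) A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing. arXiv:2611.41379.

Leray, J. (1934) Sur le mouvement d'un liquide visqueux emplissant l'espace. \textit{Acta Math.} {\bf 63}, 193--248.

Lin, F. (1998) A new proof of the Caffarelli--Kohn--Nirenberg theorem. \textit{Comm. Pure Appl. Math.} {\bf 51}, 241--257.

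Neustupa, J. \& Penel, P. (1999) Regularity of a suitable weak solution to the Navier--Stokes equations as a consequence of regularity of one velocity component. pp.~391--402 in \textit{Applied nonlinear analysis}. Kluwer/Plenum, New York, NY.

OpenAI (2026) Finite time blowup for Navier--Stokes. Preprint.

O\.za\'nski, W.S. (2021) Quantitative transfer of regularity of the incompressible Navier--Stokes equations from $\R^3$ to the case of a bounded domain. arXiv:2107.01803.

Robinson, J.C. (2021) Using periodic boundary conditions to approximate the Navier--Stokes equations on $\R^3$ and the transfer of regularity. \textit{Nonlinearity} {\bf 34}, 7683--7704.

Robinson, J.C., Rodrigo, J.L., \& Sadowski, W. (2016) \textit{The three-dimensional Navier--Stokes equations}. Cambridge University Press, Cambridge, UK.

Serrin, J. (1962) On the interior regularity of weak solutions of the Navier--Stokes equations. \textit{Arch. Rational Mech. Anal.} {\bf 9}, 187--195.

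Sohr, H. (2001) \textit{The Navier--Stokes equations: an elementary functional analytic approach}. Birkh\"auser, Basel.

Sohr, H. \& von Wahl, W. (1987) Generic solvability of the equations of Navier--Stokes. \textit{Hiroshima Math. J.} {\bf 17}, 613--625.

Tao, T. (2013) Localisation and compactness properties of the Navier--Stokes global regularity problem. \textit{Analysis \& PDE} {\bf 6}, 25--107.

\end{document}
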